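\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ov}{\overline}

\begin{document}

\title{The range of frequencies in the enclosure method\\
for the equation $\nabla\cdot(\sigma-i\omega\epsilon)\nabla u=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ikehata's formula extracts the support function of an inclusion from the
Dirichlet-to-Neumann map of $\nabla\cdot(\sigma-i\omega\epsilon)\nabla u=0$.
For a negative jump he needed an upper bound on $\omega$ and asked whether it can be relaxed.
We find the optimal bound in every dimension, endpoint included.
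We also show that any two frequencies, however large, yield the support function,
so that a formula with the upper limit holds at all frequencies but at most one.
For isotropic inclusions in the plane whose ratio of conductivity to permittivity
differs from that of the background, these two statements need no jump or sign condition.
The coefficients are only bounded and measurable.
\end{abstract}

\section{Introduction}

In impedance tomography at a frequency $\omega>0$, the voltage in a body $\Omega$ with
conductivity $\sigma$ and permittivity $\epsilon$ is governed by
\begin{equation}
\nabla\cdot(\sigma-i\omega\epsilon)\nabla u=0\quad\text{in }\Omega .
\end{equation}
Suppose that the body is homogeneous outside an unknown inclusion $D$.
Ikehata \cite{I} recovered the convex hull of $D$ from the response of the body to exponentially
growing voltages. His formula holds at every frequency if a normalized conductivity jumps upwards
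at $\partial D$. If it jumps downwards, he assumed that $\omega$ is small and left open whether this
assumption can be weakened. There are two questions here.

(1) At which frequencies does the formula hold for all inclusions obeying given bounds?

(2) For a fixed inclusion, at how many frequencies can the information be lost?

We give sharp answers to both.

\subsection{Description of the problem}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain and $D$ a nonempty open set with
$\ov D\subset\Omega$. Nothing is required of $\partial D$.
Let $\sigma,\epsilon$ be bounded measurable functions whose values are real symmetric matrices.
In $\Omega\setminus D$ they equal known scalar constants $\sigma_0,\epsilon_0\ge0$. We assume that
\begin{equation}
\sigma_0\sigma+\omega^2\epsilon_0\epsilon\ \text{ is uniformly positive definite in $\Omega$ for each $\omega>0$.}
\tag{A}
\end{equation}
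This covers the original setting of \cite{I}, where $\sigma\ge0$ and $\epsilon$ is uniformly positive definite.
It also covers the reduced setting in which the theorems of \cite{I} are stated: there
$(\sigma_0,\epsilon_0)=(1,0)$, $\sigma$ is uniformly positive definite and $\epsilon$ has no sign.

For a bounded complex symmetric $\gamma$ with uniformly positive definite real part, the
Dirichlet-to-Neumann map is given by
\[
\langle\Lambda_\gamma f,\varphi\rangle=\int_\Omega\gamma\nabla u\cdot\nabla\varphi\,dx,\qquad \varphi\in H^1(\Omega),
\]
where $\nabla\cdot\gamma\nabla u=0$ in $\Omega$ and $u=f$ on $\partial\Omega$.
The dot is bilinear, and we identify functions with their traces.

\medskip\noindent{\bf Problem.}
Compute the support function $h_D(\vartheta)=\sup_{x\in D}x\cdot\vartheta$, $|\vartheta|=1$, from
$\Lambda_{\sigma-i\omega\epsilon}$ when $\omega$ is not small.

\subsection{A reduction to the background $1$}

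As in \cite{I} we divide by the background value. Put $N_\omega=\sigma_0^2+\omega^2\epsilon_0^2$ and
\[
\gamma_\omega=\frac{\sigma-i\omega\epsilon}{\sigma_0-i\omega\epsilon_0}=A_\omega-i\omega b_\omega,\qquad
A_\omega=\frac{\sigma_0\sigma+\omega^2\epsilon_0\epsilon}{N_\omega},\qquad
b_\omega=\frac{\sigma_0\epsilon-\epsilon_0\sigma}{N_\omega}.
\]
Then $\gamma_\omega=1$ outside $D$, and $\Lambda_{\gamma_\omega}$ is a known multiple of the data.
When only one frequency is involved we write $\gamma=A-i\omega b$.

Fix any $\omega_*>0$. A comparison of the coefficients of $\sigma$ and $\epsilon$ shows that
\begin{equation}\label{pencil}
\gamma_\omega=A_{\omega_*}+p(\omega)(\sigma_0\epsilon-\epsilon_0\sigma),\qquad
p(\omega)=-\frac{\omega_*^2\epsilon_0+i\omega\sigma_0}{N_{\omega_*}(\sigma_0-i\omega\epsilon_0)} .
\end{equation}
Moreover
\begin{equation}\label{pprop}
\operatorname{Im}p(\omega)=-\frac{\omega}{N_\omega}<0,\qquad
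|p(\omega)-p(\omega')|=\frac{|\omega-\omega'|}{\sqrt{N_\omega N_{\omega'}}},
\end{equation}
and $p(\omega)$ is purely imaginary if $\sigma_0\epsilon_0=0$.

\subsection{The enclosure method}

For harmonic $v\in H^1(\Omega)$ set
\[
Q_\gamma(v)=\langle(\Lambda_\gamma-\Lambda_1)v,\ov v\rangle,\qquad J(v)=\int_D|\nabla v|^2dx .
\]
Given orthonormal vectors $\vartheta,\vartheta^\perp$ and $\tau>0$, put
\[
\zeta=\vartheta+i\vartheta^\perp,\qquad v_\tau=e^{\tau\zeta\cdot x},\qquad K_\omega(\tau)=Q_{\gamma_\omega}(v_\tau).
\]
The indicator function of \cite{I} is $I(\tau,t)=e^{-2\tau t}\re K_\omega(\tau)$.
The constants implied by $\lesssim$ and $\asymp$ never depend on $\tau$ or $v$.

Let $D_\vartheta(\delta)=\{x\in D: x\cdot\vartheta>h_D(\vartheta)-\delta\}$.
We say that $A$ has a \emph{positive} (respectively \emph{negative}) \emph{jump} from the direction $\vartheta$
if $A\ge1+C$ (respectively $A\le1-C$) a.e.\ in $D_\vartheta(\delta)$ for some $C,\delta>0$.
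Given $m,C,M>0$ with $m\le 1-C$, we call $\gamma=A-i\omega b$ \emph{admissible} on a set if, a.e.\ on that set,
\[
m\le A\le 1-C,\qquad |b\xi|\le M|\xi|\quad(\xi\in\R^n).
\]
For such a negative jump, $n=2,3$ and regular $\partial D$, Theorem 1.2 of \cite{I} gives
\begin{equation}\label{formula}
\lim_{\tau\to\infty}\frac{\log|I(\tau,t)|}{2\tau}=h_D(\vartheta)-t\qquad(t\in\R)
\end{equation}
under the restriction $\omega M<\sqrt{mC}$. Define $\beta_n>0$ by
\[
\beta_n^2=
\begin{cases}
\min\{C(1-C),\ m(1-m)\},&n=2,\\[1mm]
\min\Big\{\dfrac{2mC(1-C)}{1-C+m},\ \dfrac{m(1+C-m)}2\Big\},&n=3,\\[3mm]
mC,&n\ge4.
\end{cases}
\]
The first two theorems answer question (1).

\begin{theorem}\label{range}
Let $\gamma$ be admissible on $D_\vartheta(\delta)$ for some $\delta>0$.
If $\omega M\le\beta_n$, then \eqref{formula} holds.
If $\omega M<\beta_n$, then $-\re K_\omega(\tau)\asymp J(v_\tau)$ for large $\tau$.
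\end{theorem}

\begin{theorem}\label{sharp}
Let $\omega M>\beta_n$. For any $\Omega$, $D$, $\vartheta$, $\vartheta^\perp$ there is a coefficient $\gamma$,
admissible on $D$ and equal to $1$ elsewhere, such that $I(\tau,t)$ vanishes for arbitrarily large $\tau$.
In particular \eqref{formula} fails. If $n=2$, one coefficient serves for all directions.
\end{theorem}

For $n=2,3$ one has $\beta_n^2>mC$ whenever $m<1-C$.
For example, as $m=C\to0$ the ratio $\beta_2^2/(mC)$ tends to infinity and $\beta_3^2/(mC)$ tends to $2$.
Under the regularity of $\partial D$ assumed in \cite{I}, $e^{-2\tau h_D(\vartheta)}J(v_\tau)$ stays away from zero
\cite[(3.8)]{I}. So for $\omega M<\beta_n$ we also recover the remaining assertion of \cite{I}, namely
$\liminf|I(\tau,h_D(\vartheta))|>0$.

Theorem \ref{sharp} refers to the reduced setting. If $\omega M<m$, its coefficient also arises from the
positive definite pair $\sigma=A-\omega b$, $\epsilon=A/\omega+b$.
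For $m>1/2$ this covers the frequencies just above the threshold.

The answer to question (2) involves no bound on $\omega$.

\begin{theorem}\label{two}
Assume one of the following conditions.
\begin{itemize}
\item[\rm(J)] For some $\omega_*>0$, $A_{\omega_*}$ has a positive or a negative jump from the direction $\vartheta$.
\item[\rm(P)] $n=2$, $\Omega$ is simply connected, $\sigma$ and $\epsilon$ are scalar, and the set
$Z=\{\sigma_0\epsilon\ne\epsilon_0\sigma\}$ has positive upper Lebesgue density at some point of the line
$x\cdot\vartheta=h_D(\vartheta)$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[\rm(i)] For any two distinct frequencies $\omega_1,\omega_2>0$,
\[
\lim_{\tau\to\infty}\frac{\log(|K_{\omega_1}(\tau)|+|K_{\omega_2}(\tau)|)}{2\tau}=h_D(\vartheta).
\]
Under {\rm(J)}, $|K_{\omega_1}(\tau)|+|K_{\omega_2}(\tau)|\asymp J(v_\tau)$ for large $\tau$.
\item[\rm(ii)] For every $\omega>0$, with at most one exception,
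\[
\limsup_{\tau\to\infty}\frac{\log|K_\omega(\tau)|}{2\tau}=h_D(\vartheta).
\]
\item[\rm(iii)] For almost every $\omega>0$, the last quotient tends to $h_D(\vartheta)$ as $\tau\to\infty$ through the integers.
\end{itemize}
If $\sigma_0\epsilon_0=0$, in particular in the reduced setting, $K$ may be replaced by $\re K$ throughout.
\end{theorem}

Remark \ref{three} treats $\re K$ when $\sigma_0\epsilon_0>0$.
The density condition in (P) holds in every direction if $\partial D$ is Lipschitz and
$\sigma_0\epsilon\ne\epsilon_0\sigma$ a.e.\ in $D$.
The contrasts may then change sign on every scale and may tend to zero at $\partial D$.

The exception in (ii) does occur. Take the reduced setting, let $\Omega$ be the unit disc and $D$ the concentric disc
of radius $r_0$, and let $|k|=1$, $0<\re k<1$. In both examples below $A=\re k$ in $D$, a negative jump.

First let $\gamma=k$ in $D$. The number $\mu=(k-1)/(k+1)$ is purely imaginary, and separation of variables gives
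\[
K_\omega(\tau)=4\pi\sum_{l\ge1}\frac{l\,\tau^{2l}}{(l!)^2}\,\frac{\mu r_0^{2l}}{1-\mu r_0^{2l}},\qquad
-\re K_\omega(\tau)\asymp\sum_{l\ge1}\frac{l\,(r_0^2\tau)^{2l}}{(l!)^2}.
\]
Thus the limit in \eqref{formula} is $r_0^2-t$ instead of $r_0-t$.

Next let $\gamma=k\,e_r\otimes e_r+k^{-1}e_\phi\otimes e_\phi$ in $D$, in polar coordinates
(a radially anisotropic cylinder; compare \cite{KWS}).
The harmonic function $r^{|l|}e^{il\phi}$ continues into $D$ as the solution $r_0^{|l|}(r/r_0)^{|l|/k}e^{il\phi}$.
Hence $\Lambda_\gamma=\Lambda_1$ and $K_\omega\equiv0$.

For the complex indicator there is no exception if $\gamma$ has an isotropic limit at the supporting hyperplane.

\begin{theorem}\label{cont}
Let $\omega>0$ be arbitrary. Suppose that $\|\gamma_\omega-k\|_{L^\infty(D_\vartheta(\delta))}\to0$ as $\delta\to0$
for a complex number $k\ne1$. Then $|K_\omega(\tau)|\asymp J(v_\tau)$ for large $\tau$, and
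$(2\tau)^{-1}\log|K_\omega(\tau)|\to h_D(\vartheta)$.
\end{theorem}

If $\gamma_\omega|_D$ extends to a continuous scalar function on $\ov D$ which omits the value $1$ on $\partial D$,
this applies to almost every $\vartheta$, since almost every supporting hyperplane meets $\ov D$ in one point.

\subsection{A generalization}

If the jump condition holds throughout $D$, other harmonic functions can replace the exponentials.

\begin{corollary}\label{gen}
{\rm(a)} If $A_{\omega_*}-1$ is uniformly positive or uniformly negative definite in $D$ for some $\omega_*>0$,
and $\omega_1\ne\omega_2$, then
$|Q_{\gamma_{\omega_1}}(v)|+|Q_{\gamma_{\omega_2}}(v)|\asymp J(v)$ for all harmonic $v\in H^1(\Omega)$.

{\rm(b)} If $\gamma$ is admissible on $D$ and $\omega M<\beta_n$, then $-\re Q_\gamma(v)\asymp J(v)$
for all $v$ that are entire functions of $\zeta\cdot x$.
\end{corollary}

Theorem 1.4 of \cite{I} probes a planar inclusion with Mittag-Leffler's function.
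Its proof uses the coefficients only through the estimate in (b).
Therefore its restriction $\omega M<\sqrt{mC}$, whose relaxation was also left open, can be replaced by $\omega M<\beta_2$.
By (a), no restriction is needed if two frequencies are used.

\subsection{Other related results}

Garde, Johansson and Zacharopoulos \cite{GJZ} recently recovered the outer shape of complex anisotropic inclusions
from local data by the monotonicity method. For a negative jump they assume that $\omega^2M^2\le mC$ in our notation,
so the bound of \cite{I} appears there too.
The factorization methods of Kirsch \cite{Ki} and, for frequency-difference data, of Harrach and Seo \cite{HS}
assume a definite contrast in the whole inclusion.
Ammari and Triki \cite{AT} identify a homogeneous inclusion from an interval of frequencies.
For real conductivities it is known that the enclosure method needs no regularity of $\partial D$ \cite{BHKS}.

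The spectral representation in Section 2 comes from the analytic method of Bergman, Milton and Golden--Papanicolaou
for composites (see \cite{Mi}), and \eqref{pick} is a Nevanlinna--Pick kernel identity.
Cassier, Milton and Welters \cite{CMW} used the Herglotz structure of the Dirichlet-to-Neumann map
to exclude cloaking on a frequency interval.
Lemma \ref{lam} is the lamination formula of Murat and Tartar \cite{T}.
Lemma \ref{prop} follows the standard quasiconformal approach to planar unique continuation; see \cite{AIM,Z}.

We do not know whether (P) has an analogue for $n\ge3$, or whether every frequency above $\beta_n/M$
is the exception in (ii) for some admissible inclusion.

\section{A system of integral inequalities}

In this section $A,b$ are bounded, real and symmetric, $A$ is uniformly positive definite, and $(A,b)=(1,0)$ outside $D$.
The function $v\in H^1(\Omega)$ is harmonic. For a coefficient $\gamma$ equal to $1$ outside $D$, let $u$ be the solution
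with boundary value $v$, and put $w=u-v$. Then
\begin{equation}\label{w}
\int_\Omega\gamma\nabla w\cdot\ov{\nabla\varphi}\,dx=-\int_D(\gamma-1)\nabla v\cdot\ov{\nabla\varphi}\,dx
\qquad(\varphi\in H^1_0(\Omega))
\end{equation}
and $Q_\gamma(v)=\int_D(\gamma-1)\nabla u\cdot\ov{\nabla v}\,dx$. Consequently
\begin{equation}\label{upper}
\|w\|_{H^1(\Omega)}^2+|Q_\gamma(v)|\lesssim J(v).
\end{equation}

The first proposition is \cite[(3.1), (3.2)]{I} with the remainder retained.

\begin{proposition}\label{one}
Let $\gamma=A-i\omega b$, $S=A+\omega^2bA^{-1}b$ and $R=\nabla w-i\omega A^{-1}b\nabla v$. Then
\begin{align}
\re Q_\gamma(v)&\ge\int_D(1-A^{-1})\nabla v\cdot\ov{\nabla v}\,dx,\label{low}\\
\re Q_\gamma(v)&=\int_D(S-1)\nabla v\cdot\ov{\nabla v}\,dx-\int_\Omega AR\cdot\ov R\,dx.\label{id}
\end{align}
\end{proposition}

\begin{proof}
We have
\[
\re\langle\Lambda_\gamma v,\ov v\rangle=\int_\Omega A\nabla u\cdot\ov{\nabla u}=\re\int_\Omega\gamma\nabla u\cdot\ov{\nabla v},
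\qquad\int_\Omega\nabla u\cdot\ov{\nabla v}=\int_\Omega|\nabla v|^2 .
\]
Expanding $\int_\Omega|A^{1/2}(\nabla u-A^{-1}\nabla v)|^2\ge0$ gives \eqref{low}.
Since $R=\nabla u-A^{-1}\ov\gamma\nabla v$ and $\gamma A^{-1}\ov\gamma=S$, expanding $\int_\Omega|A^{1/2}R|^2$ gives \eqref{id}.
\end{proof}

The next inequality compares two frequencies. Let $u_0$ solve $\nabla\cdot A\nabla u_0=0$ with boundary value $v$, and define
\[
Y(v)=|Q_A(v)|+\|\nabla\cdot(b\nabla u_0)\|_{H^{-1}(\Omega)}^2 .
\]

\begin{proposition}\label{key}
Let $P$ be a compact subset of the open lower half-plane such that $A+(\re p)b$ is uniformly positive definite for each $p\in P$.
Write $Q(p)=Q_{A+pb}(v)$. Then, uniformly in $p_1,p_2\in P$,
\begin{equation}\label{keyineq}
|p_1-p_2|^2\,Y(v)\lesssim|Q(p_1)|+|Q(p_2)| .
\end{equation}
If $P\subset i\R$, the same is true with $\re Q$ in place of $Q$.
\end{proposition}

\begin{proof}
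Give $H^1_0(\Omega)$ the inner product $(\varphi,\psi)=\int A\nabla\varphi\cdot\ov{\nabla\psi}$.
Define a bounded self-adjoint operator $T$, a vector $g$ and a real number $L$ by
\[
(T\varphi,\psi)=\int b\nabla\varphi\cdot\ov{\nabla\psi},\qquad
(g,\psi)=\int b\nabla u_0\cdot\ov{\nabla\psi},\qquad L=\int b\nabla u_0\cdot\ov{\nabla u_0}.
\]
Then $Q(0)$ is real and $Y(v)\asymp|Q(0)|+\|g\|^2$.
Write the solution for $A+pb$ as $u_0+w_p$. Its equation, and the definition of $\Lambda_{A+pb}$ with the test function $\ov{u_0}$, give
\begin{equation}\label{res}
(1+pT)w_p=-pg,\qquad Q(p)=Q(0)+pL+p\,(w_p,g).
\end{equation}
For $p,q\in P$ we have $g=-w_p/p-Tw_p=-w_q/q-Tw_q$. Therefore
$(w_p,g)-(g,w_q)=(1/p-1/\ov q)(w_p,w_q)$, and so
\begin{equation}\label{pick}
\frac{\ov q\,Q(p)-p\,\ov{Q(q)}}{\ov q-p}=Q(0)+(w_p,w_q).
\end{equation}
The denominator stays away from zero. With $X=|Q(p_1)|+|Q(p_2)|$ and $w_j=w_{p_j}$ we obtain
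\[
|Q(0)+(w_j,w_k)|\lesssim X\qquad(j,k=1,2).
\]
In the alternating sum of these four quantities $Q(0)$ cancels, which gives $\|w_1-w_2\|^2\lesssim X$.
On the other hand, by \eqref{res},
\[
(1+p_2T)(w_1-w_2)=(p_2-p_1)(g+Tw_1)=\frac{p_1-p_2}{p_1}\,w_1 .
\]
Hence $|p_1-p_2|^2\|w_1\|^2\lesssim X$. Since $\|g\|\lesssim\|w_1\|$ and $|Q(0)|\lesssim X+\|w_1\|^2$, this proves \eqref{keyineq}.

Let $\nu$ be the spectral measure of $T$ for the vector $g$; its mass is $\|g\|^2$. By \eqref{res},
\begin{equation}\label{spec}
Q(p)=Q(0)+pL-\int\frac{p^2}{1+pt}\,d\nu(t).
\end{equation}
For $p=-iy$ this gives $\re Q(-iy)=Q(0)+\int y^2(1+y^2t^2)^{-1}d\nu(t)$. Thus
\[
\re Q(-iy_2)-\re Q(-iy_1)=\int\frac{y_2^2-y_1^2}{(1+y_1^2t^2)(1+y_2^2t^2)}\,d\nu(t).
\]
The modulus of the right side is $\gtrsim|y_1-y_2|\,\|g\|^2$. Also $|Q(0)|\lesssim|\re Q(-iy_1)|+\|g\|^2$.
The last assertion follows.
\end{proof}

\begin{remark}\label{three}
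Suppose that $\sigma$ and $\epsilon$ are both uniformly positive definite.
The derivation of \eqref{spec} applies to $(\sigma,\epsilon)$ in place of $(A,b)$, and then $\nu$ lives on a fixed compact subset of $(0,\infty)$.
With real numbers $k_0,k_1$ independent of $\omega$ we get
\begin{align*}
(\sigma_0-i\omega\epsilon_0)Q_{\gamma_\omega}(v)&=k_0-i\omega k_1-\int\frac{i\omega\,d\nu(t)}{t(1-i\omega t)},\\
N_\omega\re Q_{\gamma_\omega}(v)&=\sigma_0k_0+\omega^2\epsilon_0k_1+\int\frac{\omega^2(\epsilon_0+\sigma_0t)}{t(1+\omega^2t^2)}\,d\nu(t).
\end{align*}
The last integrand is strictly concave in $\omega^2$. Taking a second divided difference, we see that the real parts at
three distinct frequencies control the mass of $\nu$. They then control $k_0$ and $k_1$, and hence $Q_{\gamma_\omega}(v)$ for any fixed $\omega$.
So Theorem \ref{two}(i) holds for $\re K$ with three frequencies, and (ii) holds for $\re K$ with at most two exceptions.
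\end{remark}

\section{Proof of theorems}

We choose coordinates with $\vartheta=e_1$, $\vartheta^\perp=e_2$ and $h_D(\vartheta)=0$.
The translation multiplies $K_\omega(\tau)$ and $J(v_\tau)$ by $e^{-2\tau h}$, where $h$ is the original value of $h_D(\vartheta)$.
Write $D(\delta)=D_\vartheta(\delta)$.
Since $|\nabla v_\tau|^2=2\tau^2e^{2\tau x_1}$ and each $D(\delta)$ has positive measure,
\begin{equation}\label{conc}
\frac{\log J(v_\tau)}{2\tau}\to0,\qquad
\int_{D\setminus D(\delta)}|\nabla v_\tau|^2dx=O(\tau^2e^{-2\delta\tau})=o(J(v_\tau)).
\end{equation}
Put $s=1-C$, $\beta=\omega M$ and
\[
\Phi_2=\max_{\rho\in\{m,s\}}\Big(\rho+\frac{\beta^2}\rho\Big),\qquad
\Phi_n=s+\frac{\beta^2}m\quad(n\ge4),\qquad\Phi_3=\frac{\Phi_2+\Phi_4}2 .
\]
Each $\Phi_n$ increases strictly with $\beta$ and equals $1$ at $\beta=\beta_n$.

\begin{proof}[Proof of Theorem \ref{range}]
Fix a point at which $\gamma$ is admissible, and let $a_1\ge\dots\ge a_n$ be the eigenvalues of $A$.
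Let $\Pi$ be the orthogonal projection onto the span of $e_1,e_2$.
The matrix $b\Pi b$ is nonnegative, of rank at most two and of norm at most $M^2$.
Hence $b\Pi b\le M^2\Pi'$ for an orthogonal projection $\Pi'$ of rank two.
The trace of a symmetric matrix on a plane is at most the sum of its two largest eigenvalues. Therefore
\begin{equation}\label{trace}
S\zeta\cdot\ov\zeta=\operatorname{tr}(A\Pi)+\omega^2\operatorname{tr}(A^{-1}b\Pi b)
\le a_1+a_2+\frac{\beta^2}{a_{n-1}}+\frac{\beta^2}{a_n}\le2\Phi_n .
\end{equation}
In the last step we use the convexity of $\rho+\beta^2/\rho$ for each eigenvalue that occurs twice.

Let $g=2-S\zeta\cdot\ov\zeta$, so that $g\ge2(1-\Phi_n)$ in $D(\delta)$. By \eqref{id},
\begin{equation}\label{deficit}
-\re K_\omega(\tau)=\tau^2\int_{D(\delta)}g\,e^{2\tau x_1}dx+\int_\Omega AR\cdot\ov R\,dx+O(\tau^2e^{-2\delta\tau}).
\end{equation}
If $\beta<\beta_n$, both assertions follow from \eqref{upper}, \eqref{conc} and \eqref{deficit}.

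Let $\beta=\beta_n$, so that $g\ge0$ in $D(\delta)$, and suppose that \eqref{formula} fails.
By \eqref{upper} there is $\kappa\in(0,\delta)$ with $|\re K_\omega(\tau)|\le e^{-2\kappa\tau}$ along a sequence $\tau\to\infty$.
Along it, both nonnegative terms in \eqref{deficit} are $O(e^{-2\kappa\tau})$.
The first forces $g=0$ a.e.\ in $D(\kappa)$. The second gives $\|R\|_{L^2}\lesssim e^{-\kappa\tau}$.

Put $G=i\omega A^{-1}b\zeta$ and extend $G$, $w$ and $R$ by zero. Then $R=\nabla w-\tau v_\tau G$ in $\R^n$.
Test the curl of this equation with $\varphi/v_\tau$, where $\varphi\in C_0^\infty(\{x_1>-\kappa\})$.
Since $\|\varphi/v_\tau\|_{H^1}=o(e^{\kappa\tau})$, we find along the sequence that
\[
\langle\partial_jG_k-\partial_kG_j,\varphi\rangle+\tau\langle\zeta_jG_k-\zeta_kG_j,\varphi\rangle\to0 .
\]
Both brackets are independent of $\tau$, so both vanish.
Thus $G=G_1\zeta$ and $\nabla G_1=(\partial_1G_1)\zeta$ in the half-space $x_1>-\kappa$.
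As $\zeta\cdot\zeta=0$, the function $G_1$ is harmonic there. It vanishes for $x_1>0$, hence in the whole half-space.
So $b\zeta=0$ in $D(\kappa)$, and $g=2-A\zeta\cdot\ov\zeta\ge2C$ there. This is a contradiction.
\end{proof}

To prove Theorem \ref{sharp} we realize the bound \eqref{trace} by laminates.
Let $\gamma^\pm$ and $\gamma^*$ be constant complex symmetric matrices with positive definite real parts.
We call $\gamma^*$ the \emph{laminate of $\gamma^\pm$ in the direction $e_k$} if each of the quantities
\begin{equation}\label{good}
\frac1{\gamma_{kk}},\qquad\frac{\gamma_{kj}}{\gamma_{kk}},\qquad\gamma_{ij}-\frac{\gamma_{ik}\gamma_{kj}}{\gamma_{kk}}\qquad(i,j\ne k)
\end{equation}
takes at $\gamma^*$ the mean of its values at $\gamma^\pm$.

\begin{lemma}\label{lam}
Let a coefficient $\gamma$ equal $\gamma^*$ on an open set $U\subset D$.
Define $\gamma_l$ by replacing $\gamma$ in $U$ with $\gamma^+$ and $\gamma^-$ on alternate layers of thickness $1/l$ normal to $e_k$.
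Then $Q_{\gamma_l}(v)\to Q_\gamma(v)$, uniformly for harmonic $v$ in a compact subset of $H^1(\Omega)$.
\end{lemma}

\begin{proof}
Fix $v$. Along a subsequence the solutions $u_l$ converge weakly in $H^1$ to some $u$, and $F_l=\gamma_l\nabla u_l$ converges weakly in $L^2$ to some $F$.
In $U$ the relation $F_l=\gamma_l\nabla u_l$ expresses $\partial_ku_l$ and $F_l\cdot e_j$ ($j\ne k$) linearly in terms of
$F_l\cdot e_k$ and $\partial_ju_l$ ($j\ne k$). Up to sign, the coefficients are the quantities \eqref{good}.
They have the form $f(lx_k)$ with $f$ periodic.
Since $f(lx_k)e_k$ is curl free and $f(lx_k)e_j$ is divergence free, the div-curl lemma \cite{T} allows us to pass to the limit in each product.
Thus $F=\gamma\nabla u$, so $u$ is the solution for $\gamma$, and $\int F_l\cdot\ov{\nabla v}\to\langle\Lambda_\gamma v,\ov v\rangle$.
Uniformity follows because the quadratic forms $Q_{\gamma_l}$ are uniformly bounded.
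\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Now $\lambda=\Phi_n>1$.

\emph{Step 1. The matrix $\Gamma=\operatorname{diag}(\lambda,\lambda,m,\dots,m)$ is obtained from admissible matrices by finitely many laminations.}
Write $E_k=e_k\otimes e_k$ and $E_{jk}=e_j\otimes e_k+e_k\otimes e_j$ for $j\neq k$.
If $\gamma^0e_k=\rho e_k$ with $\rho>0$, then by \eqref{good} lamination in the direction $e_k$ sends
\[
\gamma^0\pm i\beta E_k\ \text{ to }\ \gamma^0+\frac{\beta^2}\rho E_k,\qquad
\gamma^0\pm i\beta E_{jk}\ \text{ to }\ \gamma^0+\frac{\beta^2}\rho E_j .
\]
Let $\rho\in\{m,s\}$ attain the maximum in $\Phi_2$. In each case below the two signs are independent, and all four starting matrices are admissible.
\begin{itemize}
\item For $n=2$, start from $\rho\pm i\beta E_1\pm i\beta E_2$. Lamination in the directions $e_1$ and then $e_2$ gives $\Gamma$.
\item For $n\ge4$, start from $\operatorname{diag}(s,s,m,\dots,m)\pm i\beta E_{13}\pm i\beta E_{24}$. Lamination in the directions $e_3$ and then $e_4$ gives $\Gamma$.
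\item For $n=3$, start from $\operatorname{diag}(s,\rho,m)\pm i\beta E_{13}\pm i\beta E_2$. Lamination in the directions $e_3$ and then $e_2$ gives
$\operatorname{diag}(\Phi_4,\Phi_2,m)$. By symmetry we also obtain $\operatorname{diag}(\Phi_2,\Phi_4,m)$. The laminate of these two in the direction $e_3$ is $\Gamma$.
\end{itemize}

\emph{Step 2. Prescribing one sign.}
Let $U_d=\{x\in D:\operatorname{dist}(x,\partial D)<d\}$. Translation by $d\vartheta/2$ maps $D\setminus U_d$ into $D$, so
\begin{equation}\label{layer}
\int_{D\setminus U_d}|\nabla v_\tau|^2dx\le e^{-d\tau}J(v_\tau).
\end{equation}
Take any coefficient admissible on $D$.
If we replace it by $s$ in $U_d$, then \eqref{id} and \eqref{layer} give $\re Q(v_\tau)<0$ for all large $\tau$.
If we replace it by $\Gamma$ in $U_d$, then \eqref{low} and \eqref{layer} give $\re Q(v_\tau)>0$ for all large $\tau$, because $\Gamma\zeta=\lambda\zeta$.
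In the second case fix such a $\tau$. By Step 1 and finitely many applications of Lemma \ref{lam},
we can replace $\Gamma$ by an admissible function on $U_d$ and keep the strict inequality.

Thus an admissible change in $U_d$ produces either sign at some arbitrarily large $\tau$.
For $n=2$ the matrix $\Gamma$ is scalar and all the estimates are uniform in $\vartheta,\vartheta^\perp$, so this can be done for all directions at once.

\emph{Step 3. Iteration.}
Let $\gamma,\gamma'$ be admissible on $D$ and agree outside $U_d$.
Let $u'$ be the solution for $\gamma'$ with boundary value $v$, and $\tilde u$ the solution for $\gamma$ with boundary value $\ov v$. Then
\[
|Q_\gamma(v)-Q_{\gamma'}(v)|=\Big|\int_{U_d}(\gamma-\gamma')\nabla u'\cdot\nabla\tilde u\,dx\Big|
\lesssim\|\nabla u'\|_{L^2(U_d)}\|v\|_{H^1(\Omega)} .
\]
For fixed $\gamma'$ this tends to zero with $d$, uniformly in $\gamma$ and for $v$ in compact sets.

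We can therefore choose inductively admissible coefficients $\gamma^{(j)}$ and numbers $\tau_j\uparrow\infty$, $d_j\downarrow0$ with two properties.
First, $\gamma^{(j+1)}=\gamma^{(j)}$ outside $U_{d_j}$.
Second, $(-1)^j\re Q_\gamma(v_{\tau_j})>0$ for every admissible $\gamma$ that equals $\gamma^{(j)}$ outside $U_{d_j}$.
The pointwise limit $\gamma$ of $\gamma^{(j)}$ is admissible on $D$ and satisfies all these inequalities.
By continuity, $\re Q_\gamma(v_\tau)$ has a zero in each interval $(\tau_j,\tau_{j+1})$.
\end{proof}

Case (P) of Theorem \ref{two} needs two lemmas. In both, $n=2$, the functions $A$ and $b$ are scalar and as in Section 2,
and $u$ is a \emph{real} solution of $\nabla\cdot A\nabla u=0$.
The first says that $u$ can nearly solve $\nabla\cdot b\nabla u=0$ as well only if $\nabla u$ is small where $b\ne0$.

\begin{lemma}\label{small}
Let $\Omega$ be simply connected, $d>0$ and $U=\{x\in\Omega:x_1<2d\}$.
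Let $E\subset D$ be a measurable set such that $\inf_E|b|>0$ and
\begin{equation}\label{leb}
\sup_{x\in E}\ r^{-1/2}\|b-b(x)\|_{L^4(B(x,2r))}\to0\qquad(r\to0).
\end{equation}
If $u\in H^1(\Omega)$, $\|u\|_{H^1(U)}\le1$ and $\|\nabla\cdot(b\nabla u)\|_{H^{-1}(\Omega)}\le\eta$ with $0<\eta\le1$, then
\[
\|\nabla u\|_{L^2(E)}\lesssim\eta^{1/6},
\]
with a constant independent of $u$ and $\eta$.
\end{lemma}

\begin{proof}
\emph{Step 1. An approximate stream function.}
Let $F$ be the union of $\ov D$ and the bounded components of its complement.
Since $\R^2\setminus U$ is connected and unbounded, $F\subset U$. Fix $\chi\in C_0^\infty(U)$ equal to $1$ near $F$.

Take the Helmholtz decomposition $b\nabla u=e+\nabla^\perp\psi_1$ in $L^2(\R^2)$, where $e$ is a gradient and $\nabla^\perp=(-\partial_2,\partial_1)$.
In $\int b\nabla u\cdot\nabla\varphi$ one may replace $\varphi$ by $\chi(\varphi-c)$ for any constant $c$.
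So Poincar\'e's inequality gives $\|e\|_{L^2}\lesssim\eta$.
On the connected open set $\R^2\setminus F$ we have $|\nabla\psi_1|=|e|$.
After subtracting a constant we may therefore assume that $\|\psi_1\|_{L^2(\operatorname{supp}\nabla\chi)}\lesssim\eta$.
Then $\psi=\chi\psi_1$ satisfies
\begin{equation}\label{stream}
\nabla^\perp\psi=b\nabla u+f,\qquad\|f\|_{L^2}\lesssim\eta .
\end{equation}

\emph{Step 2. The function $\psi$ is small.}
Because $b$ is scalar, \eqref{stream} gives $|\nabla u\cdot\nabla\psi|\le|\nabla u||f|$.
By the local boundedness of solutions, $|u|\lesssim1$ on $\operatorname{supp}\chi$.
Test the equation for $u$ with $u\psi_N^2$, where $\psi_N=\min(|\psi|,N)$. This yields
\[
\int A\psi_N^2|\nabla u|^2=-2\int Au\psi_N\nabla u\cdot\nabla\psi_N\lesssim\eta\,\|\psi_N\nabla u\|_{L^2}.
\]
Letting $N\to\infty$ we get $\|\psi\nabla u\|_{L^2}\lesssim\eta$. By Poincar\'e's inequality in $L^1$ and \eqref{stream},
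\[
\|\psi\|_{L^2}^2\lesssim\|\psi\nabla\psi\|_{L^1}\lesssim\eta+\eta\|\psi\|_{L^2}.
\]
Hence $\|\psi\|_{L^2}\lesssim\eta^{1/2}$.

\emph{Step 3. Decay at the points of $E$.}
Let $x\in E$ and $B_r=B(x,r)$ with $r$ small. The inequalities of Caccioppoli and Ne\v cas give
\[
r\|\nabla u\|_{L^2(B_r)}\lesssim\inf_{c\in\R}\|u-c\|_{L^2(B_{2r})}\lesssim\sup_\Psi\Big|\int\nabla u\cdot\Psi\,dx\Big|,
\]
where $\Psi\in H^1_0(B_{2r})^2$ and $\|\nabla\Psi\|_{L^2}\le1$.
Such $\Psi$ satisfy $\|\Psi\|_{L^2}\lesssim r$ and $\|\Psi\|_{L^4}\lesssim r^{1/2}$.
Inserting $b(x)\nabla u=\nabla^\perp\psi-f-(b-b(x))\nabla u$, we obtain
\[
\|\nabla u\|_{L^2(B_r)}\lesssim\frac{\eta^{1/2}}r+r^{-1/2}\|b-b(x)\|_{L^4(B_{2r})}\|\nabla u\|_{L^2(B_{2r})}.
\]
By \eqref{leb} there are $r_0,c>0$, independent of $x$, $u$ and $\eta$, such that
\[
\|\nabla u\|_{L^2(B_r)}\le\tfrac14\|\nabla u\|_{L^2(B_{2r})}+c\,\eta^{1/2}/r\qquad(r\le r_0).
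\]
Iteration gives $\|\nabla u\|_{L^2(B_r)}\lesssim4^{-k}+2^k\eta^{1/2}$ for $r=2^{-k}r_0$.
The set $E$ is covered by $O(4^k)$ such discs, so $\|\nabla u\|_{L^2(E)}\lesssim2^{-k}+4^k\eta^{1/2}$.
Choose $k$ with $2^{-k}\asymp\eta^{1/6}$.
\end{proof}

\begin{lemma}\label{prop}
Let $u$ be a solution in a disc $B_{2d}$, and let $E$ be a measurable subset of the concentric disc $B_d$ with $|E|\ge\kappa|B_d|$. Then
\[
\|\nabla u\|_{L^2(B_d)}\le c\,\|\nabla u\|_{L^2(E)}^\alpha\|\nabla u\|_{L^2(B_{2d})}^{1-\alpha},
\]
where $c$ and $\alpha\in(0,1)$ depend only on $\kappa>0$ and on the bounds for $A$ and $A^{-1}$.
\end{lemma}

\begin{proof}
We may take $d=1$, the centre at $0$, and $u$ nonconstant. Define $u^*$ by $\nabla u^*=A\nabla^\perp u$.
The map $u+iu^*$ has Jacobian $A|\nabla u|^2$ and is $\mathcal K$-quasiregular, with $\mathcal K$ depending only on the bounds for $A^{\pm1}$.
We use three facts from \cite{AIM}.
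\begin{itemize}
\item Stoilow factorization: $u+iu^*=H\circ\phi$, where $H$ is holomorphic and $\phi$ is a $\mathcal K$-quasiconformal self-map of $B_2$ fixing $0$.
\item Mori's theorem: $\phi(B_1)\subset B_\rho$ with $\rho=\rho(\mathcal K)<2$.
\item Area distortion: $|\phi(E)|\ge c_{\mathcal K}|E|^{\mathcal K}$.
\end{itemize}
For measurable $V\subset B_2$ we have $\int_VA|\nabla u|^2=\int_{\phi(V)}|H'|^2$.

Let $\rho'=1+\rho/2$ and $N=\sup_{B_{\rho'}}|H'|$. Then $N\lesssim\|\nabla u\|_{L^2(B_2)}$.
The function $W=\log(N/|H'|)$ is nonnegative and superharmonic in $B_{\rho'}$.
The weak Harnack inequality and Jensen's inequality give, for some $\alpha\in(0,1)$ depending only on $\kappa$ and $\mathcal K$,
\[
\inf_{B_\rho}W\ge\frac\alpha{|\phi(E)|}\int_{\phi(E)}W\ge\alpha\log\frac{N|\phi(E)|^{1/2}}{\|H'\|_{L^2(\phi(E))}} .
\]
Hence $\sup_{B_\rho}|H'|\lesssim N^{1-\alpha}\|\nabla u\|_{L^2(E)}^\alpha$, which proves the lemma.
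\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
We use Proposition \ref{key} with $A=A_{\omega_*}$ and $b=\sigma_0\epsilon-\epsilon_0\sigma$. In case (P), $\omega_*$ is arbitrary.
We first prove that
\begin{equation}\label{Y}
\liminf_{\tau\to\infty}\frac{\log Y(v_\tau)}{2\tau}\ge0 .
\end{equation}

In case (J), apply \eqref{low} or \eqref{id} to the real coefficient $A$, according to the sign of the jump.
With \eqref{conc} this gives $Y(v_\tau)\ge|Q_A(v_\tau)|\gtrsim J(v_\tau)$ for large $\tau$, and \eqref{Y} follows.

In case (P), place the origin at the given point, which lies in $\ov D$.
There is $\kappa>0$ such that $|Z\cap B_d|>\kappa|B_d|$ for arbitrarily small $d$.
Let $\alpha$ be the corresponding exponent in Lemma \ref{prop}; it does not depend on $d$.
If \eqref{Y} fails, there is $\delta>0$ such that $\|\nabla\cdot(b\nabla u_0)\|_{H^{-1}}\le e^{-\delta\tau}$ along a sequence $\tau\to\infty$.
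Fix one of the above radii $d$ with $d<\alpha\delta/12$ and $B_{2d}\subset\Omega$.
By the theorems of Lebesgue and Egorov there is a set $E\subset Z\cap B_d$ with $|E|\ge\kappa|B_d|$ that satisfies the hypotheses of Lemma \ref{small}.

By \eqref{upper}, $\|u_0-v_\tau\|_{H^1(\Omega)}\lesssim\tau$. So $\|u_0\|_{H^1(U)}\le c\tau e^{2d\tau}$ for $\tau\ge1$ and some $c\ge1$.
Apply Lemmas \ref{small} and \ref{prop} to $u=(c\tau e^{2d\tau})^{-1}\re u_0$ with $\eta=e^{-\delta\tau}$. Along the sequence,
\[
\|\nabla\re u_0\|_{L^2(B_d)}\lesssim\tau e^{(2d-\alpha\delta/6)\tau}\to0 .
\]
But $|\nabla\re v_\tau|=\tau e^{\tau x_1}$, so the left side is at least $\tau\|e^{\tau x_1}\|_{L^2(B_d)}-O(\tau)$, which tends to infinity.
This contradiction proves \eqref{Y}.

Now let $V\subset(0,\infty)$ be a compact interval. By \eqref{pencil}, \eqref{pprop}, \eqref{upper} and \eqref{keyineq},
\begin{equation}\label{final}
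|\omega_1-\omega_2|^2\,Y(v_\tau)\lesssim|K_{\omega_1}(\tau)|+|K_{\omega_2}(\tau)|\lesssim J(v_\tau)\qquad(\omega_1,\omega_2\in V).
\end{equation}
Together with \eqref{conc} and the lower bounds for $Y$, this gives (i).
The upper limit in (ii) is never positive, and by (i) it cannot be negative at two frequencies. This gives (ii).

By \eqref{final}, the set $\{\omega\in V:|K_\omega(\tau)|<\tau^{-4}Y(v_\tau)\}$ has diameter $O(\tau^{-2})$.
By the Borel--Cantelli lemma, almost every $\omega\in V$ lies in it for only finitely many integers $\tau$. This gives (iii).

If $\sigma_0\epsilon_0=0$, the last assertion of Proposition \ref{key} gives \eqref{final} for $\re K$, and the same arguments apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
Write $q=\gamma_\omega-1$, $q_0=k-1$, $v=v_\tau$ and $J=J(v_\tau)$.
Testing the equation for $u$ with $\ov w$ gives $\|\nabla w\|_{L^2}^2=-\int q\nabla u\cdot\ov{\nabla w}$.
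Hence $\|\nabla w\|_{L^2}^2=t_\tau\|q\nabla u\|_{L^2}^2$ with $0\le t_\tau\le1$, and
\begin{equation}\label{Kid}
K_\omega(\tau)=\int_Dq\nabla u\cdot\ov{\nabla u}\,dx+t_\tau\int_D|q\nabla u|^2dx .
\end{equation}
With \eqref{upper} it also follows that $\int_D|\nabla u|^2\asymp J$.

By \eqref{conc}, $J^{-1/2}q\nabla v$ tends weakly to zero in $L^2(\Omega)$.
By \eqref{w}, $J^{-1/2}w$ then tends to zero weakly in $H^1_0(\Omega)$ and strongly in $L^2(\Omega)$.
Fix $\delta>0$ and take $\varphi=\chi^2w$ in \eqref{w}, where $\chi(x_1)$ is smooth and equals $1$ for $x_1\le-\delta$ and $0$ for $x_1\ge-\delta/2$.
This gives $\|\chi\nabla w\|_{L^2}^2=o(J)$, so $\int_{D\setminus D(\delta)}|\nabla u|^2=o(J)$.
As $\delta$ is arbitrary, \eqref{Kid} becomes
\[
K_\omega(\tau)=\big(q_0+t_\tau|q_0|^2+o(1)\big)\int_D|\nabla u|^2dx .
\]
Finally
\[
\big|q_0+t_\tau|q_0|^2\big|=|q_0|\,|1-t_\tau+t_\tau\ov k|\ge|q_0|\min(1,\re k)>0 .
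\]
Hence $|K_\omega(\tau)|\asymp J$ for large $\tau$, and \eqref{conc} gives the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gen}]
The upper bounds are \eqref{upper}.
In (a), Proposition \ref{one} gives $|Q_{A_{\omega_*}}(v)|\gtrsim J(v)$, and we apply Proposition \ref{key} with \eqref{pencil}.
In (b), $\nabla v$ is everywhere a scalar multiple of $\zeta$, so \eqref{id} and \eqref{trace} give $-\re Q_\gamma(v)\ge(1-\Phi_n)J(v)$.
\end{proof}

\end{document}
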